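\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\poly}{\operatorname{poly}}
\renewcommand{\phi}{\varphi}

\title{FO Model Checking on Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hereditary graph classes on which first-order (FO) model checking is
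fixed-parameter tractable (FPT) are now known, while little is known about
algebraic structures. Grohe asked in 2007 about finite groups, rings, fields and
lattices. Abelian groups and fields turned out to be tractable, and groups and
rings remained open. We settle both cases in the negative under the Exponential
Time Hypothesis (ETH), and we locate the boundary of tractability for groups.
The \emph{width} of a group is the largest $m$ such that a quotient of one of its
subgroups is a direct product of $m$ non-abelian groups. Under ETH, a class of
groups of bounded exponent that is closed under subgroups and quotients has FPT
model checking if and only if it has bounded width. A class closed under
subgroups and direct products, of any exponent, has FPT model checking if and
only if it is abelian. In the hard cases, the exponent of brute force is optimal
up to a constant factor. The tractable cases are solved by one algorithm, which
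runs on any group of order $n$ in time $f(\phi,w)\cdot n^2$ if two random
elements commute with probability at least $1/w$. We also show that the problem
on groups is not W[1]-hard unless the non-uniform nondeterministic version of
ETH fails.
\end{abstract}

\section{Introduction}

An algorithmic meta-theorem supplies one algorithm for all problems that can be
expressed in a given logic, on all inputs from a given class. It is usually
phrased in terms of \emph{model checking}: given a structure $M$ with $n$
elements and a sentence $\phi$, decide whether $M\models\phi$. For first-order
(FO) logic, trying all values of the variables takes time $n^{O(|\phi|)}$. The
basic question is on which classes the problem is \emph{fixed-parameter
tractable} (FPT), that is, solvable in time $f(\phi)\cdot n^{O(1)}$.

For graphs the answer is known. The work on sparse classes led from bounded
degree~\cite{Seese} to nowhere denseness~\cite{GKS}. An early result on dense
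structures is the FPT algorithm of Gajarsk\'y et al.~\cite{posets} for posets of
bounded width, which was later generalized through twin-width~\cite{tww}. Dreier,
M\"ahlmann and Toru\'nczyk~\cite{DMT26} have recently proved tractability for
all monadically dependent graph classes. On every other hereditary graph class
the problem is AW[$*$]-hard~\cite{DMT24}.

Grohe~\cite[Open Problem 8.2]{Grohe} raised the same question for finite
algebraic structures. This motivated the work on posets, and \cite{posets} ends
by naming groups and lattices as the next targets. Progress has been limited to
special classes. Bova and Martin~\cite{BM} gave an FPT algorithm for abelian
groups. Abu Zaid~\cite{AZ} treated abelian groups and Boolean algebras by
automata, and Braunfeld~\cite{Braunfeld} treated finite fields and the rings
$\ZZ/n$. For the class of all finite groups, neither an FPT algorithm nor a
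lower bound was known. Braunfeld also explained why the usual hardness proof
must fail. There are only $n^{O(\log^2 n)}$ groups of order at most $n$, which
is too few to encode all graphs in groups of polynomial size.

\paragraph{Our contribution.}
We answer Grohe's question for groups and rings, and we classify the tractable
classes of groups under natural closure conditions. Structures are given by their
operation tables. The \emph{width} of a group $G$ is the largest $m$ such that
some section of $G$, that is, some quotient of a subgroup, is a direct product of
$m$ non-abelian groups. The \emph{commuting probability} $\cp(G)$ is the
probability that two random elements commute. Our main result
(Theorem~\ref{thm:dichotomy}) states the following, under the Exponential Time
Hypothesis (ETH).
\begin{itemize}
\item On a class of groups of bounded exponent that is closed under sections,
FO model checking is FPT if and only if the class has bounded width.
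\item On a class of groups closed under subgroups and direct products, and in
particular on the finite members of any variety, FO model checking is FPT if and
only if all groups in the class are abelian.
\end{itemize}
In all hard cases, there is not even an algorithm with running time
$f(\phi)\cdot n^{o(|\phi|)}$. The same lower bound holds for commutative rings
and for distributive lattices.

The proof has three parts. The first is a structure theorem: in bounded exponent,
bounded width forces the commuting probability to be bounded away from zero. It
plays the role that the grid minor theorem plays for graphs, with direct powers
of a non-abelian group in place of grids. We prove it by showing that, otherwise,
random elements generate a subgroup which maps onto such a power.

The second part is an algorithm with running time
$f(\phi,\lceil1/\cp(G)\rceil)\cdot n^2$ on \emph{all} groups. It covers, for
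example, groups with an abelian subgroup of bounded index and groups with a
derived subgroup of bounded order. The case $\cp(G)=1$ gives the theorem of Bova
and Martin. Quantifier elimination for abelian groups counts witnesses using
linear combinations of cosets, by the Baur--Monk method~\cite{Baur}. We equip the
cosets with quadratic phases and count witnesses by Gauss sums. The closure of
such functions under summation is familiar from stabilizer
circuits~\cite{BVdN} and from counting complexity~\cite{CCLL}.

The third part is the lower bound. Encodings of graphs in non-abelian groups are
a classical tool in logic; see Zamyatin~\cite{Zamyatin} and Mekler~\cite{Mekler}.
To get around the counting obstacle, we encode a graph with $m$ vertices in a
group of order $2^{O(m)}$, in such a way that the elements of the group stand for
\emph{sets} of vertices. Each quantifier then guesses $\Omega(\log n)$ bits.

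Finally, we extend Braunfeld's obstacle from encodings to arbitrary many-one
reductions. Under the non-uniform nondeterministic version of ETH, model checking
on groups is neither FPT nor W[1]-hard (Theorem~\ref{thm:notW1}). This is a
behaviour that does not occur on hereditary graph classes.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects notation and the results that we quote.
Section~\ref{sec:structure} proves the structure theorem, and
Section~\ref{sec:algorithm} gives the algorithm. Section~\ref{sec:lower} contains
the lower bound, the classification and the result on W[1]-hardness.
Section~\ref{sec:applications} treats rings and lattices, and
Section~\ref{sec:conclusions} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Groups}

All groups are finite, and classes are closed under isomorphism. A class has
\emph{bounded exponent} if for some $e$ all its groups satisfy $x^e=1$. We write
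$[x,y]=x^{-1}y^{-1}xy$. The derived subgroup of $G$ is $G'$, its centre is
$Z(G)$, and the terms of its lower and upper central series are $\gamma_i(G)$ and
$Z_i(G)$. For textbook facts we refer to~\cite{Huppert}.

\begin{definition}
The \emph{width} of $G$, denoted $\width(G)$, is the largest $m\ge0$ such that
some section of $G$ is a direct product of $m$ non-abelian groups. The
\emph{commuting probability} of $G$ is
$\cp(G)=|\{(x,y)\in G^2: xy=yx\}|/|G|^2$.
\end{definition}

\begin{proposition}[see \cite{Gallagher,Gustafson}]\label{prop:cp}
We have $\cp(G\times H)=\cp(G)\cp(H)$. Every section $S$ of $G$ has
$\cp(S)\ge\cp(G)$, and every non-abelian $G$ has $\cp(G)\le5/8$. Consequently,
$\cp(G)\le(5/8)^{\width(G)}$. If $L\trianglelefteq N\le G$, then
$\cp(G)\ge\cp(N/L)/(|L|\cdot|G:N|^2)$.
\end{proposition}

The next result is due to P.~M.~Neumann~\cite{Neumann}. The explicit subgroup is
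the one constructed in the proof in~\cite[Section 2]{Eberhard}.

\begin{proposition}\label{prop:neumann}
Let $\cp(G)\ge1/w$. Let $N_0$ be generated by the elements of $G$ with at most
$2w$ conjugates, and let $N$ be the centralizer of $N_0'$ in $N_0$. Then $N$ is
normal in $G$, the subgroup $N'$ is central in $N$, and $|G:N|$ and $|N'|$ are
bounded by a computable function of $w$.
\end{proposition}

We also use the solution of the restricted Burnside problem and a consequence of
the classification of finite simple groups.

\begin{proposition}[\cite{Zelmanov,HH,Jones}]\label{prop:burnside}
For every $e$, only finitely many finite simple groups have exponent dividing
$e$. There is a function $B$ such that every finite group of exponent dividing
$e$ that is generated by at most $d$ elements has order at most $B(d,e)$.
\end{proposition}

\subsection{Parameterized Complexity}

A parameterized problem is \emph{FPT} if an instance $x$ with parameter $k$ can
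be decided in time $f(k)\cdot|x|^{O(1)}$ for a computable $f$. An
\emph{fpt-reduction} is a many-one reduction with such a running time, in which
the new parameter is bounded by a computable function of $k$. A problem is
\emph{W[1]-hard} if \textsc{Clique} has an fpt-reduction to it.

\emph{ETH}~\cite{IP} states that, for some $\delta>0$, satisfiability of 3-CNF
formulas with $\nu$ variables cannot be decided in time $O(2^{\delta\nu})$. Its
\emph{non-uniform nondeterministic} version (cf.~\cite{Carmosino}) states that,
for some $\delta>0$, the unsatisfiable formulas cannot be recognized
nondeterministically in time $O(2^{\delta\nu})$, even with advice of that length
depending on $\nu$. It implies ETH. A formula is \emph{$D$-sparse} if each
variable occurs in at most $D$ clauses.

\begin{proposition}[\cite{IP,IPZ}]\label{prop:sparse}
For every $\varepsilon>0$ there is a $D$ such that a 3-CNF formula with $\nu$
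variables can be rewritten, in time $2^{\varepsilon\nu}\poly(\nu)$, as a
disjunction of at most $2^{\varepsilon\nu}$ $D$-sparse 3-CNF formulas on the same
variables. In particular, under ETH there are $D$ and $\delta_0>0$ such that
satisfiability of $D$-sparse 3-CNF formulas cannot be decided in time
$O(2^{\delta_0\nu})$.
\end{proposition}

\subsection{First-order Logic}

Formulas about groups use multiplication, inversion and the constant $1$.
Formulas about rings and lattices use the usual operations. The length $|\phi|$
is the number of symbols of $\phi$, where a variable is one symbol. We study the
following problem in the word RAM model.

\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Group FO Model Checking}\hfill\textbf{Parameter:} $|\phi|$\\
\textbf{Input:} The multiplication table of a group $G$ of order $n$, and an FO
sentence $\phi$.\\
\textbf{Question:} Does $G\models\phi$ hold?
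\end{minipage}}

\medskip\noindent
An algorithm \emph{on a class} $\CC$ has to be correct and to meet its time bound
only on inputs from $\CC$.

\section{Group Structure and Width}\label{sec:structure}

In this section we fix integers $e,m\ge1$. A group is \emph{narrow} if its
exponent divides $e$ and its width is less than $m$. Sections of narrow groups
are narrow. A quantity is \emph{bounded} if it is at most a function of $e$ and
$m$. Our aim is to show that $1/\cp(G)$ is bounded for narrow $G$.

Most of the work concerns $p$-groups. For them we may assume that $e>1$ is a
power of $p$. Let $T=\FF_p[x]/(x^2)$, and let $H_p=T\rtimes\FF_p$, where
$c\in\FF_p$ acts as multiplication by $1+cx$. This group is non-abelian and is
generated by two elements of order $p$. Its derived subgroup is central of order
$p$. No narrow group has $H_p^m$ as a section.

The first lemma says that a narrow $p$-group has few essentially different ways
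of acting on an abelian normal subgroup.

\begin{lemma}\label{lem:module}
There are bounded numbers $t$ and $b$ with the following property. If $A$ is an
abelian normal subgroup of a narrow $p$-group $P$ and $g_1,\dots,g_t\in P$, then
$|A:C_A(g_i^{-1}g_j)|\le b$ for some $i\ne j$.
\end{lemma}

\begin{proof}
Put $t=e^{B(m,e)}+1$, $Q=\langle g_1,\dots,g_t\rangle$ and $\Lambda=(\ZZ/e)[Q]$.
The orders of $Q$ and of the group ring $\Lambda$ are bounded by
Proposition~\ref{prop:burnside}. We write $A$ additively and view it as a left
$\Lambda$-module under conjugation.

Let $b_0=|\Lambda|^m|Q|$. The set of all $\rho\in\Lambda$ with $|\rho A|\le b_0$
is closed under multiplication by $\Lambda$ on both sides. Its additive span
$\mathfrak I$ is therefore an ideal, and every $\rho\in\mathfrak I$ has
$|\rho A|\le b_0^{|\Lambda|}$. We show that $R=\Lambda/\mathfrak I$ has fewer
than $t$ elements. Then $g_i-g_j\in\mathfrak I$ for some $i\ne j$. The kernel of
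$g_i-g_j$ on $A$ is $C_A(g_i^{-1}g_j)$, so the lemma follows.

We may assume $R\ne0$. As $Q$ is a $p$-group, $R$ is a local ring with residue
field $\FF_p$. Its radical $J$ is nilpotent, and is spanned additively by $p$ and
the elements $g-1$ with $g\in Q$. Let $W=J/(J^2+pR)$. This is a vector space over
$\FF_p$, the map $g\mapsto g-1$ is a homomorphism from $Q$ onto $W$, and
$R/(J^2+pR)=\FF_p\oplus W$ with $W^2=0$.

We claim that $\dim W<m$. Otherwise, a linear map from $W$ onto $\FF_p^m$ gives a
surjective homomorphism $\chi=(\chi_1,\dots,\chi_m)\colon Q\to\FF_p^m$, together
with surjective ring homomorphisms $\theta_i\colon\Lambda\to T$ that vanish on
$\mathfrak I$ and satisfy $\theta_i(g)=1+\chi_i(g)x$. Let $F=Q\cap A$. This is a
submodule of $A$. Its elements $g$ act trivially on $A$, so $g-1\in\mathfrak I$
and $\chi(F)=0$.

Choose $a_1,\dots,a_m\in A$ independently and uniformly. If
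$\rho_1,\dots,\rho_m\in\Lambda$ and some $\rho_i\notin\mathfrak I$, then
$\rho_ia_i$ is uniform on a group with more than $b_0$ elements. Hence
$\sum_j\rho_ja_j\in F$ has probability less than $|F|/b_0\le|\Lambda|^{-m}$. By
the union bound, we can fix the $a_j$ so that $\sum_j\rho_ja_j\in F$ holds only
when all $\rho_j$ lie in $\mathfrak I$. The rule
\[
\theta\Bigl(f+\sum_j\rho_ja_j\Bigr)=(\theta_1(\rho_1),\dots,\theta_m(\rho_m))
\qquad(f\in F)
\]
then defines a module homomorphism from $M=F+\sum_j\Lambda a_j$ onto $T^m$. We
have $M\cap Q=F$, and both $\theta$ and $\chi$ vanish on $F$. Therefore
$ag\mapsto(\theta(a),\chi(g))$ is a well-defined homomorphism from the subgroup
$MQ$ of $P$ onto $T^m\rtimes\FF_p^m\cong H_p^m$. This contradiction proves the
claim.

Take fewer than $m$ elements of $Q$ whose images span $W$, and let $R_0$ be the
subring of $R$ that they generate. Put $J_0=J\cap R_0$. Since $p\in J_0$ and
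$R=\ZZ1+J$, we have $pR\subseteq J_0+J^2$, and so $J=J_0+J^2$. This gives
$J^i\subseteq J_0+J^{i+1}$ for all $i\ge1$. By nilpotency, $J=J_0$ and $R=R_0$.
Thus $R$ is spanned over $\ZZ/e$ by the image of a group of order at most
$B(m,e)$, and $|R|<t$.
\end{proof}

\begin{lemma}\label{lem:class}
Narrow $p$-groups have bounded nilpotency class.
\end{lemma}

\begin{proof}
Let $A$ be maximal among the abelian normal subgroups of a narrow $p$-group $P$.
Then $C_P(A)=A$. Take $t,b$ from Lemma~\ref{lem:module}, and let
$X=\{g\in P:|A:C_A(g)|\le b\}$. This set is closed under inverses and contains
$1$. A maximal list $g_1,\dots,g_s$ with $g_i^{-1}g_j\notin X$ for all $i\ne j$
has $s<t$, and the sets $g_iX$ cover $P$. Hence $|X|\ge|P|/t$, and random
elements $a\in A$ and $g\in P$ commute with probability at least $\eta=1/(tb)$.

This probability is the average over $a\in A$ of the reciprocal of the number of
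conjugates of $a$ in $P$. So at least $\eta|A|/2$ elements of $A$ have at most
$2/\eta$ conjugates. Each of them lies in a normal subgroup of order at most
$e^{2/\eta}$. In a $p$-group, a normal subgroup of order at most $2^\ell$ is
contained in the $\ell$-th term of the upper central series. For some bounded
$\ell$, the index of $A\cap Z_\ell(P)$ in $A$ is therefore at most $2/\eta$.
Applying the same fact to the image of $A$ in $P/Z_\ell(P)$ gives $A\le Z_c(P)$
for a bounded $c\ge1$. Now $\gamma_c(P)$ centralizes $Z_c(P)$. Hence
$\gamma_c(P)\le C_P(A)=A\le Z_c(P)$, and $\gamma_{2c}(P)=1$.
\end{proof}

Next comes the base case of an induction on the class. Its last step is the
Cauchy--Schwarz argument used for the analytic rank of polynomials~\cite{GW}.

\begin{lemma}\label{lem:two}
If $P$ is a narrow $p$-group and $P'$ is central of exponent dividing $p$, then
$1/\cp(P)$ is bounded.
\end{lemma}

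\begin{proof}
Let $u_1,\dots,u_{2m}$ be generators of $H_p^m$ of order $p$. Consider words
\[
w=\prod_i x_i^{\beta_i}\prod_{i<j}[x_i,x_j]^{\alpha_{ij}},
\qquad 0\le\beta_i<e,\quad 0\le\alpha_{ij}<p,
\]
in variables $x_1,\dots,x_{2m}$. Every word can be collected into this form by
steps that are valid both for tuples from $P$ and for the tuple $(u_i)$. Call $w$
\emph{essential} if some $\alpha_{ij}$ is non-zero or some $\beta_i$ is not
divisible by $p$. All other words of this form equal $1$ on $(u_i)$. If no
essential word equals $1$ on a tuple $(x_i)\in P^{2m}$, then $x_i\mapsto u_i$
extends to a homomorphism from a subgroup of $P$ onto $H_p^m$. This is
impossible. So some essential word $w$ equals $1$ on a random tuple with
probability at least $\eta$, where $1/\eta$ is the bounded number of essential
words.

Since $[x^p,y]=[x,y]^p=1$, the group $P/Z(P)$ is elementary abelian. If some
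$\beta_i$ is not divisible by $p$, then the equation $w=1$ and the other
variables determine $x_i$ modulo $Z(P)$. In that case
$\eta\le1/|P:Z(P)|\le\cp(P)$.

Otherwise all factors of $w$ are central, and $\alpha=\alpha_{ij}\ne0$ for some
$i<j$. Fix the variables other than $x=x_i$ and $y=x_j$ so that $w(x,y)=1$ still
has probability at least $\eta$. We have $w(x,y)=f(x)g(y)[x,y]^\alpha$ for some
functions $f,g\colon P\to Z(P)$. By two applications of the Cauchy--Schwarz
inequality, random $x,x',y,y'$ satisfy
\[
w(x,y)=w(x',y)=w(x,y')=w(x',y')=1
\]
with probability at least $\eta^4$. These four equations imply
$[xx'^{-1},yy'^{-1}]^\alpha=1$, because the commutator is multiplicative in each
argument. As $p\nmid\alpha$, we obtain $\cp(P)\ge\eta^4$.
\end{proof}

\begin{lemma}\label{lem:pgroup}
If $P$ is a narrow $p$-group, then $1/\cp(P)$ is bounded.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:class} and the bound on the exponent, $P$ has a central series
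of bounded length whose factors have exponent $p$. We use induction on this
length. There is nothing to prove for abelian $P$. Otherwise let $Z$ be the last
non-trivial term, so that $1/\cp(P/Z)$ is bounded by induction.
Proposition~\ref{prop:neumann} gives a subgroup $N\ge Z$ of bounded index in $P$
such that $N'Z/Z$ has bounded order.

Choose boundedly many commutators $c_i=[a_i,b_i]$, with $a_i,b_i\in N$, whose
images generate $N'Z/Z$. Conjugacy classes in $N/Z$ have size at most $|N'Z/Z|$.
Hence the elements of $N$ that commute with all $a_i$ and $b_i$ modulo $Z$ form a
subgroup of bounded index. This subgroup centralizes every $c_i$, since
multiplying $a_i$ and $b_i$ by central elements does not change their commutator.
The normal closure $L$ of the $c_i$ in $N$ thus has boundedly many generators,
and so has bounded order by Proposition~\ref{prop:burnside}.

As $N'\le LZ$, the derived subgroup of $N/L$ is central of exponent dividing $p$.
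Lemma~\ref{lem:two} applies to $N/L$, and Proposition~\ref{prop:cp} finishes the
proof.
\end{proof}

We can now prove the structure theorem.

\begin{theorem}\label{thm:structure}
For all $e$ and $m$ there is an $\varepsilon>0$ such that every group $G$ of
exponent dividing $e$ and width less than $m$ has $\cp(G)\ge\varepsilon$.
\end{theorem}

\begin{proof}
Let $R$ be the solvable radical of $G$. The socle of $G/R$ is a direct product of
fewer than $m$ non-abelian simple groups, so it has bounded order by
Proposition~\ref{prop:burnside}. Since $G/R$ acts faithfully on its socle,
$|G:R|$ is bounded. By Proposition~\ref{prop:cp} we may assume that $G$ is
solvable.

The Fitting subgroup $F$ of $G$ is a direct product of boundedly many narrow
groups of prime power order. Hence $1/\cp(F)$ is bounded by
Lemma~\ref{lem:pgroup}, and it remains to bound the order of $\bar G=G/F$.

The Fitting subgroup of $\bar G$ contains its own centralizer. It therefore
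suffices to bound, for every prime $r$ dividing $e$, the order of the largest
normal $r$-subgroup $O_r(\bar G)$. A maximal abelian normal subgroup of
$O_r(\bar G)$ is again its own centralizer in $O_r(\bar G)$, and its exponent
divides $e$. So it suffices to bound the rank $s$ of an elementary abelian
subgroup $E\le O_r(\bar G)$.

Let $\Phi$ be the Frattini subgroup of $G$. By Gasch\"utz's
theorem~\cite[III.4]{Huppert}, $V=F/\Phi$ is a faithful $\bar G$-module and is a
direct sum of irreducible modules over prime fields. The normal $r$-subgroup
$O_r(\bar G)$ acts trivially on the summands of characteristic $r$. Hence $E$
acts faithfully on the sum $V_0$ of the other summands. Some section of $G$ is an
extension of $V_0$ by $E$, and by the Schur--Zassenhaus theorem it is
$V_0\rtimes E$.

By Maschke's theorem, $V_0$ is a direct sum of irreducible $E$-modules. The
kernel of each of them has index $1$ or $r$ in $E$. As $E$ acts faithfully, we
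can choose $s$ summands $V_1,\dots,V_s$ whose kernels are hyperplanes with
trivial intersection. The quotient $(V_1\oplus\dots\oplus V_s)\rtimes E$ of
$V_0\rtimes E$ is then the direct product of the $s$ non-abelian groups
$V_i\rtimes\ZZ/r$. Thus $s<m$.
\end{proof}

The bound on the exponent is needed. The groups $H_p$ have width $1$, and their
commuting probability tends to $0$ as $p$ grows.

\section{The Model Checking Algorithm}\label{sec:algorithm}

We now make no assumption on the exponent. Let $G$ have order $n$, and let
$w=\lceil1/\cp(G)\rceil$. Take $N$ from Proposition~\ref{prop:neumann}, put
$K=N'$, and let $\mathcal T$ be a set of coset representatives of $N$ in $G$. In
this section $e$ denotes $|K|$, and $\omega$ is a primitive complex $e$-th root
of unity. Both $e$ and $|\mathcal T|$ are bounded in terms of $w$.

Choose $a_1,\dots,a_d\in N$ by listing an irredundant set of generators of $N$
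modulo $K$, followed by an irredundant set of generators of $K$. Then
$d\le\log_2n$, and the map
\[
\sigma\colon(\ZZ/n)^d\to N,\qquad\sigma(v)=a_1^{v_1}\cdots a_d^{v_d},
\]
is onto, since $N/K$ and $K$ are abelian. Every element of $G$ has the form
$t\sigma(v)$ with $t\in\mathcal T$. For a formula $\psi(x_1,\dots,x_k)$ and
$\bar t\in\mathcal T^k$, define $1_{\psi,\bar t}\colon(\ZZ/n)^{kd}\to\{0,1\}$ by
\[
1_{\psi,\bar t}(v_1,\dots,v_k)=1\iff
G\models\psi\bigl(t_1\sigma(v_1),\dots,t_k\sigma(v_k)\bigr).
\]
We shall write these functions as short linear combinations of functions of the
following kind.

\begin{definition}
Let $C$ be a coset of a subgroup $L\le(\ZZ/n)^D$. A map $q$ from $C$ to an
abelian group is \emph{quadratic} if, for all $h,h'\in L$, the value
\[
\beta(h,h')=q(z+h+h')-q(z+h)-q(z+h')+q(z)
\]
does not depend on $z\in C$. A \emph{phase} is a function on $(\ZZ/n)^D$ that
equals $\omega^{q}$ on $C$ and $0$ elsewhere, for some coset $C$ and some
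quadratic $q\colon C\to\ZZ/e$. The zero function also counts as a phase.
\end{definition}

The form $\beta$ is symmetric and biadditive. We store a phase as a point
$z_0\in C$, at most $D$ generators $h_i$ of $L$, and the values $q(z_0)$,
$q(z_0+h_i)$ and $\beta(h_i,h_j)$. These data determine $q$, because for
integers $c_i\ge0$,
\[
q\Bigl(z_0+\sum_ic_ih_i\Bigr)=q(z_0)+\sum_ic_i\bigl(q(z_0+h_i)-q(z_0)\bigr)
+\sum_i\binom{c_i}{2}\beta(h_i,h_i)+\sum_{i<j}c_ic_j\beta(h_i,h_j).
\]
Systems of linear congruences can be solved in polynomial time~\cite{KB}. We can
therefore evaluate a phase, restrict it to a coset, add unused coordinates to it,
or multiply two phases, in time $\poly(D,\log n)$. Each of the last three
operations produces a phase.

We begin with atomic formulas.

\begin{lemma}\label{lem:atomic}
If $\psi$ is an equation, then $1_{\psi,\bar t}$ is a linear combination of at
most $e$ phases.
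\end{lemma}

\begin{proof}
Write the equation as $W(x_1,\dots,x_k)=1$ for a word $W$. Substitute
$t_i\sigma(v_i)$ for $x_i$, and move all letters $t_i^{\pm1}$ to the left. Since
$N$ is normal, the word becomes
\[
F(v)=c\cdot F_0(v),\qquad F_0(v)=\prod_j m_j^{\lambda_j(v)}.
\]
Here $c\in G$, the $m_j\in N$ are conjugates of the generators $a_i$, and each
$\lambda_j$ is a coordinate function up to sign. If $c\notin N$, the equation
never holds. Assume $c\in N$. As $K$ is central in $N$,
\begin{equation}\label{eq:collect}
F(v+h)=F(v)\,F_0(h)\,\kappa(v,h),\qquad
\kappa(v,h)=\prod_{i<j}[m_i,m_j]^{\lambda_i(h)\lambda_j(v)}\in K.
\end{equation}
In particular $F_0$ is a homomorphism modulo $K$. So $C=F^{-1}(K)$ is empty, or
is a coset of the subgroup $L=F_0^{-1}(K)$. For $v\in C$ and $h\in L$, all
factors in~\eqref{eq:collect} lie in $K$. Since $\kappa$ is biadditive,
$F\colon C\to K$ is quadratic. For every character $\chi$ of $K$, the function
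$\chi\circ F$ on $C$, extended by zero, is thus a phase. The average of these $e$
phases is $1_{\psi,\bar t}$.
\end{proof}

The next lemma counts the witnesses of a quantifier, one coordinate at a time.
Summing over a coordinate turns a phase into a multiple of a \emph{single} phase,
so we can afford to do it $d$ times.

\begin{lemma}\label{lem:sum}
Let $f$ be a phase on $(\ZZ/n)^D\times\ZZ/n$. Then $S(x)=\sum_{y\in\ZZ/n}f(x,y)$
equals $\gamma\cdot g(x)$ for a phase $g$ and some $\gamma\in\ZZ[\omega]$. Both
can be computed in time $n\cdot\poly(D,\log n)$.
\end{lemma}

\begin{proof}
Assume $f\ne0$, and let $C,L,q,\beta$ describe $f$. Let $\pi$ be the projection
that forgets the last coordinate. Put $Y=L\cap\ker\pi$ and
$R=\{y\in Y:\beta(y,Y)=0\}$. For $z\in C$ and $y\in Y$, let
$q_z(y)=q(z+y)-q(z)$ and $\gamma_z=\sum_{y\in Y}\omega^{q_z(y)}$. Then $S$
vanishes outside $\pi(C)$, and
\begin{equation}\label{eq:fibre}
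S(\pi z)=\gamma_z\,\omega^{q(z)},\qquad
q_{z+h}(y)=q_z(y)+\beta(h,y)\quad(h\in L).
\end{equation}
We also have $q_z(y+y')=q_z(y)+q_z(y')+\beta(y,y')$. So $q_z$ is additive on $R$,
and
\[
|\gamma_z|^2=\sum_{y'\in Y}\omega^{q_z(y')}\sum_{y\in Y}\omega^{\beta(y,y')}
=|Y|\sum_{y'\in R}\omega^{q_z(y')}.
\]
Hence $\gamma_z\ne0$ if and only if $q_z$ vanishes on $R$. By~\eqref{eq:fibre},
this is a system of linear congruences in $z$. If it has no solution, then $S=0$.
Otherwise fix a solution $z_0$, and put
\[
\gamma=\gamma_{z_0},\qquad L_0=\{h\in L:\beta(h,Y)=0\},\qquad C_0=z_0+L_0.
\]
For $z\in C_0$ we have $q_z=q_{z_0}$, so $S(\pi z)=\gamma\omega^{q(z)}$. Thus, on
$C_0$, the value $q(z)$ depends only on $\pi z$, and $q$ induces a quadratic map
on the coset $\pi(C_0)$. Let $g$ be the corresponding phase.

It remains to show that $S$ vanishes outside $\pi(C_0)$. Suppose that
$S(\pi z)\ne0$, where $z=z_0+h\in C$. Both $q_z$ and $q_{z_0}$ vanish on $R$, and
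hence so does $\beta(h,\cdot)$. The map $y\mapsto\beta(y,\cdot)$ from $Y/R$ to
$\operatorname{Hom}(Y/R,\ZZ/e)$ is injective. Its target has at most $|Y/R|$
elements, so it is bijective. Therefore $h-y\in L_0$ for some $y\in Y$, and
$\pi z=\pi(z-y)\in\pi(C_0)$.

We find $Y$, $R$, $z_0$, $L_0$ and $g$ by solving linear congruences. We compute
$\gamma$ directly, as a sum of $|Y|\le n$ terms.
\end{proof}

Finally, we have to turn a count back into a truth value.

\begin{lemma}\label{lem:threshold}
Let $c=\sum_{j=1}^s\gamma_jg_j$, where the $g_j$ are phases and
$\gamma_j\in\QQ(\omega)$. Then the indicator function of $c\ne0$ is a linear
combination of the $(e+1)^s$ phases $\prod_jg_j^{i_j}$ with $0\le i_j\le e$. The
coefficients come from a finite subset of $\QQ(\omega)$ that depends only on $e$
and $s$.
\end{lemma}

\begin{proof}
Phases take values in $\Sigma=\{0,1,\omega,\dots,\omega^{e-1}\}$. For
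$z\in\Sigma$, let $\delta_z$ be the polynomial of degree at most $e$ that is $1$
at $z$ and $0$ on the rest of $\Sigma$. The indicator function is the sum of
$\prod_j\delta_{z_j}(g_j)$ over all $(z_j)\in\Sigma^s$ with
$\sum_j\gamma_jz_j\ne0$. Now expand the products.
\end{proof}

\begin{theorem}\label{thm:algorithm}
There are a computable function $f$ and an algorithm that, given a group $G$ of
order $n$ and an FO sentence $\phi$, decides whether $G\models\phi$ in time
$f(\phi,\lceil1/\cp(G)\rceil)\cdot n^2$.
\end{theorem}

\begin{proof}
In time $O(n^2)$ we compute the orders of all centralizers, and then $w$, $N$,
$K$ and $\mathcal T$. We choose the generators $a_i$ one at a time, listing the
subgroup generated so far. This also gives a presentation of the abelian group
$N/K$, and coordinates for all its elements. The cosets in
Lemma~\ref{lem:atomic} can then be found by solving linear congruences.

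We may assume that $\phi$ uses only $\neg$, $\wedge$ and $\exists$. For every
subformula $\psi$ and every tuple $\bar t$, we compute an expression of
$1_{\psi,\bar t}$ as a linear combination of phases over $\QQ(\omega)$. Equations
are handled by Lemma~\ref{lem:atomic}. A negation subtracts the expression from
$1$, and a conjunction multiplies two expressions. For $\psi=\exists y\,\psi'$,
consider
\[
c(\bar v)=\sum_{t\in\mathcal T}\ \sum_{v\in(\ZZ/n)^d}1_{\psi',(\bar t,t)}(\bar v,v).
\]
This is non-zero exactly when $1_{\psi,\bar t}(\bar v)=1$. Suppose that each of
the functions $1_{\psi',(\bar t,t)}$ is a combination of at most $s$ phases.
Applying Lemma~\ref{lem:sum} $d$ times to each phase expresses $c$ as a
combination of at most $|\mathcal T|s$ phases. Lemma~\ref{lem:threshold} then
gives an expression for $1_{\psi,\bar t}$. For the sentence $\phi$ itself, the
result is a function on a one-point set, and its value is the answer.

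By induction, the number of phases in each expression and the size of their
coefficients are bounded by a computable function of $\phi$ and $w$. The
coefficients of $c$ involve in addition products of $d$ sums of at most $n$ roots
of unity. Their coordinates in $\QQ(\omega)$ have $O(\log^2n)$ bits, with a
constant depending on $\phi$ and $w$, and all arithmetic is exact. All dimensions
are at most $|\phi|\log_2n$. Apart from the preprocessing, the running time is
therefore $f'(\phi,w)\cdot n\cdot\poly(\log n)$ for a computable $f'$.
\end{proof}

\section{Lower Bounds and the Dichotomy}\label{sec:lower}

A \emph{set system} $\Gamma$ is a bipartite graph with sides $I$ and $J$ and a
colouring $\col\colon I\cup J\to\{1,\dots,7\}$. We require that the colour of a
vertex determines its side according to a fixed rule, and that the vertices of
$J$ have pairwise distinct neighbourhoods of size at least two. We write
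$|\Gamma|=|I|+|J|$. A \emph{monadic} sentence about $\Gamma$ may use the edge
relation $E$ and the colours, and may quantify over vertices and over subsets
of~$I$.

The first lemma trades the size of an instance for set quantifiers. Grouping
variables, and telling the groups apart by a greedy labelling, is an idea from
the lower bounds for graph homomorphism in~\cite{Cygan}.

\begin{lemma}\label{lem:sat}
There are monadic sentences $\phi_k$ of length $O(k)$ with the following
property. For fixed $k$ and $D$, a $D$-sparse 3-CNF formula $\Psi$ with $\nu$
variables can be turned in polynomial time into a set system $\Gamma$ such that
$|\Gamma|\le4D\nu/k+O_{k,D}(1)$, and $\Gamma\models\phi_k$ if and only if $\Psi$
is satisfiable.
\end{lemma}

\begin{proof}
Let $C=\{1,\dots,k\}$. Name the variables by pairs $(v,c)\in V\times C$, where
$|V|=\lceil\nu/k\rceil$. Divide the clauses into a set $U$ of at most
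$\lceil D\nu/k\rceil$ blocks, each with at most $k$ clauses. Join $u\in U$ to
$v\in V$ if some variable $(v,c)$ occurs in the block $u$. The degrees are at
most $3k$ in $U$ and at most $kD$ in $V$. We can thus greedily find a labelling
$\lambda\colon V\to\{1,\dots,3k^2D\}$ that is injective on the neighbourhood of
each $u$.

The \emph{type} of a literal on the variable $(v,c)$ is the triple consisting of
$\lambda(v)$, $c$ and the sign of the literal. The \emph{shape} of a clause is
the set of types of its literals. Let $L=L^+\cup L^-$ be the set of all possible
types, divided by sign, and let $S$ be the set of all possible shapes. Their
sizes depend only on $k$ and $D$. Add the following edges:
\begin{itemize}
\item join each block to the shapes of its clauses;
\item join each shape to the types that it contains;
\item join each type $(a,c,\pm)$ to $c\in C$ and to all $v\in V$ with
$\lambda(v)=a$.
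\end{itemize}
Put $J=U\cup L$, and give each vertex of $J$ two new private neighbours. The side
$I$ consists of $V$, $S$, $C$ and the new vertices. The seven colours mark $U$,
$L^+$, $L^-$, $V$, $S$, $C$ and the new vertices. The bound on $|\Gamma|$ holds.

Let $\phi_k$ be the sentence
\begin{multline*}
\exists c_1\dots\exists c_k\ \exists Y_1\dots\exists Y_k\
\forall u\in U\ \forall s\in S\ \Bigl(E(u,s)\to
\exists\tau\in L\ \exists v\in V\ \exists c\in C\\
\Bigl[E(s,\tau)\wedge E(\tau,v)\wedge E(u,v)\wedge E(\tau,c)\wedge
\Bigl(\tau\in L^+\leftrightarrow\bigvee_{i=1}^k(c=c_i\wedge v\in Y_i)\Bigr)\Bigr]\Bigr).
\end{multline*}
Any choice of the $c_i$ and $Y_i$ defines a truth assignment, in which $(v,c)$ is
true when the disjunction holds. Every assignment arises in this way. If a clause
of $u$ has a literal of type $\tau$ on the variable $(v,c)$, then $v$ is the only
common neighbour of $u$ and $\tau$ in $V$, and $c$ is the only neighbour of
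$\tau$ in $C$. So the rest of the sentence says that every clause has a true
literal.
\end{proof}

\begin{definition}
A class $\CC$ of structures \emph{encodes set systems} if there is a constant $a$
with the following property. From a set system $\Gamma$ one can compute, in time
$2^{a|\Gamma|}$, the tables of a structure $M(\Gamma)\in\CC$. For each monadic
sentence $\phi$ there is an FO sentence $\phi^*$ with $|\phi^*|\le a|\phi|$ such
that, for all $\Gamma$, we have $\Gamma\models\phi$ if and only if
$M(\Gamma)\models\phi^*$.
\end{definition}

\begin{lemma}\label{lem:eth}
Assume ETH, and let $\CC$ encode set systems. Then there is a $\delta>0$ such
that FO model checking on $\CC$ cannot be solved in time
$f(\phi)\cdot n^{\delta|\phi|+c}$, for any function $f$ and any constant $c$. In
particular, it is not FPT.
\end{lemma}

\begin{proof}
Take $D$ and $\delta_0$ from Proposition~\ref{prop:sparse}, and let
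$|\phi_k|\le c_0k$. Suppose that such an algorithm exists, with $c\ge1$. For a
fixed $k$, we decide a $D$-sparse formula by constructing $\Gamma$ as in
Lemma~\ref{lem:sat} and testing whether $M(\Gamma)\models\phi_k^*$. As
$n\le2^{a|\Gamma|}$, this takes time
\[
O\bigl(2^{4aD(\delta ac_0+c/k)\nu}\bigr)+\poly(\nu).
\]
For $\delta=\delta_0/(8a^2Dc_0)$ and large enough $k$, this is
$O(2^{\delta_0\nu})$, a contradiction.
\end{proof}

We now encode set systems in groups. The group is built from a linear code.
Vertices will correspond to blocks of equal coordinates of the code, and sets of
vertices will correspond to codewords.

\begin{lemma}\label{lem:encode}
Let $H$ be a non-abelian group with an abelian normal subgroup $A$ of prime index
$r$. Then the class of all subgroups of direct powers of $H$ encodes set systems.
\end{lemma}

\begin{proof}
Let $Z=Z(H)$, and let $\pi\colon H\to\FF_r$ be a homomorphism with kernel $A$.
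Every $h\notin A$ generates $H$ together with $A$. It follows that $Z\le A$ and
that $C_A(h)=Z$ for all $h\notin A$. Also $\alpha=|A:Z|\ge2$, since $H/Z$ is not
cyclic.

Given $\Gamma$, we assign a vector $p_x\in\FF_r^I$ to each vertex $x$. It is the
unit vector of $x$ if $x\in I$, and the indicator vector of the neighbourhood of
$x$ if $x\in J$. These are distinct non-zero vectors with entries $0$ and $1$, so
any two of them are linearly independent. Let $\mu(x)=r+\col(x)$ and
$\Omega=\{(x,i):x\in I\cup J,\ 1\le i\le\mu(x)\}$. Define
\[
G=\bigl\{g\in H^\Omega:\text{ there is }\xi\in\FF_r^I\text{ with }
\pi(g_{x,i})=\langle\xi,p_x\rangle\text{ for all }(x,i)\in\Omega\bigr\}.
\]
The vector $\xi=\xi(g)$ is unique, and $g\mapsto\xi(g)$ is a homomorphism from
$G$ onto $\FF_r^I$ with kernel $A^\Omega$. Since $|\Omega|\le(r+7)|\Gamma|$, the
table of $G$ can be computed in time $2^{O(|\Gamma|)}$.

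We count the conjugates of an element $g\in G$. Suppose first that
$\xi(g)_v\ne0$ for some $v\in I$. Then $g_{v,i}\notin A$ for all $i\le\mu(v)$,
and conjugation by $A^\Omega$ already gives at least $\alpha^{\mu(v)}>r$
conjugates. Suppose next that $g\in A^\Omega$, and let $\supp(g)$ be the set of
vertices $x$ such that $g_{x,i}\notin Z$ for some $i$. For $h\in G$ we have
\begin{equation}\label{eq:commute}
gh=hg\iff\langle\xi(h),p_x\rangle=0\text{ for all }x\in\supp(g).
\end{equation}
So $g$ has $r^\ell$ conjugates, where $\ell$ is the dimension of the span of
$\{p_x:x\in\supp(g)\}$. We conclude that $Z(G)=Z^\Omega$, and that $g\in G$ has
exactly $r$ conjugates if and only if $g\in A^\Omega$ and $\supp(g)=\{x\}$ for a
single vertex $x$. In the latter case we say that $g$ \emph{represents the
vertex} $x$. Every $h\in G$ \emph{represents the set}
$\{v\in I:\xi(h)_v\ne0\}$. All vertices and all subsets of $I$ are represented.

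Each of the following can be expressed by an FO formula that depends only on $H$.
\begin{itemize}
\item An element represents a vertex if and only if it has exactly $r$
conjugates.
\item Two such elements represent the same vertex if and only if they have the
same centralizer. This follows from~\eqref{eq:commute}.
\item The representatives of $x$ form exactly $\alpha^{\mu(x)}-1$ cosets of
$Z(G)$. This number is bounded in terms of $H$ and determines the colour of $x$,
and hence its side.
\item A vertex $v\in I$ belongs to the set represented by $h$ if and only if its
representatives do not commute with $h$.
\item Vertices $v\in I$ and $j\in J$ are adjacent if and only if some $h$
representing the set $\{v\}$ does not commute with the representatives of $j$.
Indeed, $\xi(h)$ is then a non-zero multiple of $p_v$.
\end{itemize}
Substituting these formulas into a monadic sentence $\phi$ gives $\phi^*$, and
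increases the length by at most a constant factor.
\end{proof}

The three parts now combine into the main result.

\begin{theorem}\label{thm:dichotomy}
Assume ETH, and let $\CC$ be a class of finite groups.
\begin{enumerate}
\item[(a)] Suppose that $\CC$ is closed under subgroups and quotients and has
bounded exponent. Then the following are equivalent: FO model checking on $\CC$
is FPT; $\CC$ has bounded width; $\inf_{G\in\CC}\cp(G)>0$.
\item[(b)] Suppose that $\CC$ is closed under subgroups and direct products. Then
FO model checking on $\CC$ is FPT if and only if all groups in $\CC$ are abelian.
\end{enumerate}
In the tractable cases the problem can be solved in time $f(\phi)\cdot n^2$,
unconditionally. In all other cases there is a $\delta>0$ such that it cannot be
solved in time $f(\phi)\cdot n^{\delta|\phi|+O(1)}$.
\end{theorem}

\begin{proof}
Every non-abelian group has a minimal non-abelian subgroup $H$. Such an $H$ is
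generated by two elements, and it is solvable~\cite{MM}. A maximal normal
subgroup of $H$ is therefore abelian and of prime index, so
Lemma~\ref{lem:encode} applies to $H$.

(a) By Proposition~\ref{prop:cp} and Theorem~\ref{thm:structure}, bounded width
is equivalent to $\inf\cp(G)>0$. In that case Theorem~\ref{thm:algorithm} gives
the algorithm. If the width is unbounded, then $\CC$ contains direct products of
arbitrarily many minimal non-abelian groups. All factors have order at most
$B(2,e)$, where $e$ is a common exponent of $\CC$. By the pigeonhole principle,
there is one such group $H$ all of whose powers lie in $\CC$. Then $\CC$ contains
all subgroups of these powers, and Lemmas~\ref{lem:encode} and~\ref{lem:eth} give
the lower bound.

(b) Abelian groups have $\cp(G)=1$, so Theorem~\ref{thm:algorithm} applies to
them. If $\CC$ contains a non-abelian group, then it contains all subgroups of
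powers of some minimal non-abelian group, and we conclude as in (a).
\end{proof}

It is natural to ask whether ETH can be replaced by the weaker assumption
$\mathrm{FPT}\ne\mathrm{W}[1]$. The next theorem shows that a many-one reduction
is unlikely to achieve this. It combines the counting observation
of~\cite{Braunfeld} with the covering argument of Fortnow and
Santhanam~\cite{FS}.

\begin{theorem}\label{thm:notW1}
Under the non-uniform nondeterministic version of ETH,
\textsc{Group FO Model Checking} is neither FPT nor W[1]-hard under
fpt-reductions.
\end{theorem}

\begin{proof}
The problem is not FPT by Theorem~\ref{thm:dichotomy}. Suppose that $\rho$ is an
fpt-reduction from \textsc{Clique} to it. Fix $D$ and $k$, and let $\Psi$ be a
$D$-sparse 3-CNF formula on the variables $x_1,\dots,x_\nu$. Divide its clauses
into $k$ blocks of size at most $\lceil D\nu/k\rceil$. Form a graph with one
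vertex for each block and each satisfying assignment to the variables of that
block. Join compatible assignments of different blocks. This graph has at most
$k\cdot8^{\lceil D\nu/k\rceil}$ vertices, and it has a $k$-clique if and only if
$\Psi$ is satisfiable.

Let $t=\nu^4$. Given a tuple of $t$ such formulas, apply $\rho$ to the disjoint
union of their graphs, with parameter $k$. The resulting instance $(G,\phi)$ is
negative if and only if all $t$ formulas are unsatisfiable. The length of $\phi$
is bounded in terms of $k$. The running time, and hence $|G|$, is at most
$2^{c\nu/k}\poly(\nu)$, where $c$ depends only on $\rho$ and $D$. There are
$2^{O(\log^3n)}$ groups of order at most $n$ up to isomorphism~\cite{MN}. Up to
isomorphism of $G$ and renaming of variables in $\phi$, the number of possible
outputs is thus $2^{O(\nu^3)}$. For large $\nu$ this is at most $2^t$.

Say that an output \emph{covers} a formula if the formula occurs in some tuple
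with that output, up to isomorphism. Let $Y$ be any non-empty set of
unsatisfiable $D$-sparse formulas. At least $(|Y|/2)^t$ tuples in $Y^t$ have the
same output. This output is a negative instance, and it covers at least half of
$Y$. There are $2^{O(\nu^3)}$ formulas in all. By repeating this step, we find
$O(\nu^3)$ negative instances that cover all unsatisfiable $D$-sparse formulas.

Take these instances as advice. To certify that $\Psi$ is unsatisfiable, guess a
tuple containing $\Psi$, compute its output, and guess an isomorphism to one of
the listed instances. The procedure is sound because all listed instances are
negative. Its running time and advice length are at most
$2^{c'\nu/k}\poly(\nu)$, with $c'$ independent of $k$.

Given $\varepsilon>0$, take $D$ from Proposition~\ref{prop:sparse} and
$k\ge c'/\varepsilon$. We refute an arbitrary unsatisfiable 3-CNF formula by
refuting each of its at most $2^{\varepsilon\nu}$ sparse disjuncts. This takes
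nondeterministic time and advice $2^{2\varepsilon\nu}\poly(\nu)$. As
$\varepsilon$ is arbitrary, the hypothesis fails.
\end{proof}

\section{Application to Rings and Lattices}\label{sec:applications}

Lemma~\ref{lem:eth} also applies to the other structures in Grohe's question. For
rings, annihilators take the place of centralizers.

\begin{theorem}\label{thm:rings}
Under ETH, FO model checking cannot be solved in time
$f(\phi)\cdot n^{o(|\phi|)}$ on finite commutative local rings of
characteristic~$2$. Under the non-uniform nondeterministic version of ETH, it is
not W[1]-hard on the class of all finite rings.
\end{theorem}

\begin{proof}
We show that the rings in the first statement encode set systems. Given $\Gamma$,
define $p_x$, $\mu$ and $\Omega$ as in Lemma~\ref{lem:encode}, with $r=2$. For
$\xi\in\FF_2^I$, let $\bar\xi\in\FF_2^\Omega$ have the entries
$\bar\xi_{x,i}=\langle\xi,p_x\rangle$. In the ring
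$(\FF_2[s,t]/(s^2,t^2))^\Omega$, consider
\[
\mathfrak m=\{\bar\xi t+as+bst:\ \xi\in\FF_2^I,\ a,b\in\FF_2^\Omega\},
\qquad R=\FF_2\cdot1+\mathfrak m.
\]
With coordinatewise products of vectors, we have
\[
(\bar\xi t+as+bst)(\bar\xi't+a's+b'st)=(\bar\xi a'+\bar\xi'a)\,st.
\]
So $R$ is a commutative local ring of order $2^{O(|\Gamma|)}$, and $\mathfrak m$
is defined in $R$ by the equation $x^2=0$.

Let $g=\bar\xi t+as+bst$. If $\xi_v\ne0$ for some $v$, then
$|g\mathfrak m|\ge2^{\mu(v)}>2$. If $\xi=0$, then $|g\mathfrak m|=2^\ell$, where
$\ell$ is the dimension of the span of those $p_x$ for which some $a_{x,i}$ is
non-zero. Thus $|g\mathfrak m|=2$ if and only if $\xi=0$ and there is exactly one
such $x$. In that case $g$ represents the vertex $x$. The representatives of $x$
form $2^{\mu(x)}-1$ cosets of the annihilator $\{bst:b\in\FF_2^\Omega\}$ of
$\mathfrak m$. They annihilate $h=\bar\xi't+a's+b'st$ if and only if
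$\langle\xi',p_x\rangle=0$. Let $h$ represent the support of $\xi'$. The five
definitions in the proof of Lemma~\ref{lem:encode} now carry over, with
quantifiers restricted to $\mathfrak m$ and with $gh=0$ in place of $gh=hg$.

A ring of order at most $n$ is determined by its additive group and the pairwise
products of at most $\log_2n$ additive generators. Hence there are
$2^{O(\log^3n)}$ such rings, and the proof of Theorem~\ref{thm:notW1} applies
unchanged.
\end{proof}

For distributive lattices we obtain another dichotomy. Its positive side is the
theorem of Gajarsk\'y et al.~\cite{posets} that FO model checking on $n$-element
posets of width $w$ can be solved in time $f(\phi,w)\cdot n^2$. That theorem
turns out to cover all tractable cases.

\begin{theorem}\label{thm:lattices}
Assume ETH, and let $\CC$ be a class of finite distributive lattices that is
closed under sublattices. If $\CC$ omits some finite distributive lattice, then
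FO model checking on $\CC$ is FPT. Otherwise it cannot be solved in time
$f(\phi)\cdot n^{o(|\phi|)}$.
\end{theorem}

\begin{proof}
By Birkhoff's representation theorem, a finite distributive lattice is the
lattice of down-sets of its poset $P$ of join-irreducible elements. This poset is
FO-definable in the lattice and can be computed in polynomial time.

Suppose that $\CC$ omits a lattice. That lattice embeds in a Boolean lattice
$2^w$ for some $w\ge1$, so $\CC$ omits $2^w$. An antichain of size $w$ in $P$
gives a sublattice $2^w$. Hence all posets $P$ arising from $\CC$ have width less
than $w$. After adding a new least element to $P$, the elements of the lattice
correspond to the non-empty down-sets, and each of these is generated by a
$w$-tuple. One down-set is contained in another if and only if each entry of the
first tuple is at most some entry of the second. Meets and joins are definable
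from this order. So sentences about the lattice translate into sentences about a
poset of width at most $w$, and the algorithm of~\cite{posets} applies.

It remains to show that the class of all finite distributive lattices encodes set
systems. Given $\Gamma$, let $P$ consist of the vertices of $\Gamma$ and the
pairs $(x,i)$ with $1\le i\le\col(x)$. Its order is generated by the relations
$x<(x,i)$, and $v<j$ for adjacent $v\in I$ and $j\in J$. The vertices are the
non-maximal elements of $P$. The colour of a vertex is the number of maximal
elements that cover it, and two distinct vertices are adjacent if and only if
they are comparable. The lattice of down-sets of $P$ has at most $2^{8|\Gamma|}$
elements. In it we define $P$, and then $\Gamma$. Each lattice element represents
the set of vertices of $I$ below it. Every subset of $I$ is a down-set and is
therefore represented. Lemma~\ref{lem:eth} completes the proof.
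\end{proof}

\section{Conclusions}\label{sec:conclusions}

Under ETH, FO model checking is intractable on finite groups, rings and
distributive lattices. For section-closed classes of groups of bounded exponent,
direct powers of a non-abelian group are the only obstruction, and a single
quadratic-time algorithm handles all remaining classes.

Our classification leaves two directions open. The first concerns classes of
bounded exponent that are closed under subgroups only. Such a class can contain
very few groups of each order, as the subgroups of the free nilpotent groups of
class two and a fixed odd prime exponent show. A lower bound there may need a
hypothesis about unary languages, like the one used for monadic second-order
logic in~\cite{Braunfeld}. The second concerns section-closed classes of
unbounded exponent, where the arithmetic of finite fields enters. A first test
case is the class of subgroups of the affine groups $\FF_p\rtimes\FF_p^\times$.
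It would also be interesting to classify the tractable varieties of finite rings.

\end{document}
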